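\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\R{\mathbb R}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\w{\omega}
\def\n{\nabla}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}
\numberwithin{equation}{section}

\begin{document}

\title{Intrinsic hypercontractivity under form bounded perturbations: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
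\maketitle

\begin{abstract}
Gross has shown that a logarithmic Sobolev inequality passes from a Dirichlet form to the ground state measure of its perturbation by an exponentially integrable potential. The new Sobolev constant is at most a power of a number $M$ that measures the size of the potential. We find the best power, for all values of the parameters, and prove the inequality with exactly this power. We also find the limit of the worst constant as $M\downarrow1$. In place of exponential integrability we need only form bounds. Consequently, of two Schr\"odinger operators with the same form domain, either both are intrinsically hypercontractive or neither is. The proof is based on reverse hypercontractivity and does not involve the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

A Schr\"odinger operator with a positive ground state $\psi$ is unitarily equivalent, after subtraction of its lowest eigenvalue, to the generator of a Markov semigroup whose invariant measure has density $\psi^2$. The operator is called \emph{intrinsically hypercontractive} if this semigroup is hypercontractive. By \cite{G75} this is the same as a logarithmic Sobolev inequality (LSI) for the invariant measure. The terminology comes from Davies and Simon, \cite{DS84}, who asked whether the property survives the addition of a bounded potential.

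Gross answered the question in \cite{G24}. He starts with a probability measure $m$ on a Riemannian manifold $X$ for which
\begin{equation}
\Ent_m(u^2)\le 2c\int_X|\n u|^2dm, \label{I1}
\end{equation}
and a potential $V$ for which
\begin{equation}
M=\|e^V\|_{L^\ka(m)}\|e^{-V}\|_{L^\nu(m)}<\infty\quad\text{for some } \ka>0,\ \nu>2c. \label{I2}
\end{equation}
His main theorem, \cite[Theorem 2.2]{G24}, says that $\n^*\n+V$ then has a unique positive ground state $\psi$ and that $m_\psi=\psi^2m$ satisfies \eqref{I1} with a constant $c_1\le\alpha M^{\beta}$. Here $\alpha$ and $\beta$ depend only on $c,\ka,\nu$. To describe the size of the exponent, put
\begin{equation}
a=\sqrt{1-2c/\nu},\qquad b=\sqrt{1+2c/\ka},\qquad c_0=cb/a^2. \label{I3}
\end{equation}
The exponent produced in \cite[Section 7]{G24} exceeds $480c_0$. We know of no later improvement.

We will prove that
\begin{equation}
c_1\le3\beta M^\beta,\quad\text{where}\quad \beta=\frac{2cz}{b}\quad\text{and}\quad z\tanh z=\frac{b^2}{a^2},\ z>0. \label{I4}
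\end{equation}
This exponent lies between $2c_0$ and $2.4c_0$. It is the smallest possible one for every choice of $c,\ka,\nu$, both for the Sobolev constant and for the spectral gap. The factor $3\beta$ is within a factor $7.2$ of the best one, because the supremum of $c_1$ converges to $c_0$ as $M\downarrow1$.

We will also dispense with \eqref{I2}. It suffices that
\begin{equation}
a^2\,\n^*\n-B\ \le\ \n^*\n+V\ \le\ b^2\,\n^*\n+A \label{I5}
\end{equation}
as quadratic forms, and then \eqref{I4} holds with $M=e^{A+B}$. Condition \eqref{I5} follows from \eqref{I2}, but also admits Coulomb and inverse square singularities. It holds for some constants whenever the perturbed form is closed and semibounded on the original form domain. So intrinsic hypercontractivity is a property of the form domain alone. The gradient form can moreover be replaced by any conservative Dirichlet form, local or not.

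\bigskip

If one perturbs $m$ by a bounded density $e^{-F}$, instead of perturbing the operator, then the theorem of Holley and Stroock, \cite{HS87}, gives $c_1\le c\,e^{\Osc(F)}$. That theorem cannot be used here, because $\log\psi$ may be unbounded when $V$ is bounded, \cite[Section 5.3]{G24}. We will nevertheless obtain its counterpart for potentials: $c_1\le c\,e^{Kc\Osc(V)}$, with an absolute constant $K$.

Spectral gaps for Schr\"odinger operators over spaces with a logarithmic Sobolev inequality were studied before \cite{G24} by Aida, \cite{Aida01}, and by Gong and Wu, \cite{GW06}. An idea in that literature, going back to Kusuoka, is that a uniform lower bound on $(f,e^{-tH}g)$ for non-negative $f$ and $g$ helps to produce a gap. See Aida, \cite{Aida98}, and Hino, \cite{Hino00}. We obtain a lower bound of this kind with the right exponent from reverse hypercontractivity. The latter was discovered by Borell, \cite{Bor82}, and was derived from logarithmic Sobolev inequalities by Bakry, \cite{Bak94}, for diffusions and by Mossel, Oleszkiewicz and Sen, \cite{MOS13}, for general Markov semigroups.

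\bigskip

We owe much to \cite{G24}. Our Theorem \ref{thmrev} is a time dependent version of the moment product theorem of that paper. Under \eqref{I2}, the bound on $\psi^{-1}$ and the defective LSI of Section \ref{secdlsi} are due to Gross, with the same constants, and the number $\beta/2$ occurs in his defective inequality. The arguments for the spectral gap and for the removal of the defect are different from his, which rest on Aida's weak Poincar\'e inequality and on Rothaus' tightening theorem, \cite{Rot85}.

\section{Statements}

\subsection{The main theorem}

\begin{notation}{\rm
$(X,m)$ is a standard Borel probability space. $\|\cdot\|$ and $(\cdot,\cdot)$ refer to the real space $L^2(m)$, and $\|u\|_p=(\int|u|^pdm)^{1/p}$ for all $p>0$. For a probability measure $\mu$ we write $\Ent_\mu(f)=\int f\log f\,d\mu-(\int f d\mu)\log\int f d\mu$.

$\E$ is a symmetric Dirichlet form in $L^2(m)$ with domain $\D$, such that $1\in\D$ and $\E(1)=0$. Here $\E(u)=\E(u,u)$. By the \emph{gradient case} we mean the setting of \cite{G24}, in which $X$ is a Riemannian manifold and $\E(u)=\int|\n u|^2dm$.

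$V$ is a real measurable function such that $\int|V|u^2dm<\infty$ for all $u\in\D$, and
\[
h(u)=\E(u)+\int_XVu^2dm,\qquad u\in\D .
\]
}\end{notation}

\begin{theorem}\label{thmM} $($Main theorem$)$. Suppose that there are constants $c>0$, $0<a\le1\le b$ and $A,B\in\R$ such that, for all $u\in\D$,
\begin{align}
&1.\ \ \Ent_m(u^2)\le2c\,\E(u), \label{H1}\\
&2.\ \ a^2\E(u)-B\|u\|^2\le h(u)\le b^2\E(u)+A\|u\|^2. \label{H2}
\end{align}
Let $M=e^{A+B}$ and define $\beta$ as in \eqref{I4}. Then

a. The form $h$ is closed. The bottom $\la_0$ of the spectrum of its operator $H$ is a simple eigenvalue, with a normalized eigenfunction $\psi>0$ a.e.

b. The gap $\gamma$ in the spectrum of $H$ above $\la_0$ satisfies
\begin{equation}
\gamma\ge\beta^{-1}\log(1+2M^{-\beta}). \label{gap}
\end{equation}

c. Let $m_\psi=\psi^2m$. The least constant $c_1$ such that
\begin{equation}
\Ent_{m_\psi}\big((u/\psi)^2\big)\le2c_1\big(h(u)-\la_0\|u\|^2\big)\quad\text{for all }u\in\D \label{LSI1}
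\end{equation}
satisfies
\begin{equation}
c_1\le3\beta M^\beta. \label{main}
\end{equation}

d. In the gradient case, $\Ent_{m_\psi}(f^2)\le2c_1\int|\n f|^2dm_\psi$ for all bounded $f\in\D$.
\end{theorem}

Let $z_0=1.19967\dots$ be the positive root of $z\tanh z=1$ and let $c_0=cb/a^2$. Since $\beta=2c_0\coth z$ and $z\ge z_0=\coth z_0$, we have
\begin{equation}
2c_0<\beta\le2z_0c_0<2.4\,c_0. \label{betasize}
\end{equation}

\begin{corollary}\label{corexp} $($Exponentially integrable potentials$)$. Assume \eqref{H1} and \eqref{I2}, where $\ka=\infty$ and $\nu=\infty$ are allowed. Then Theorem \ref{thmM} holds with $a,b$ given by \eqref{I3} and $M=\|e^V\|_\ka\|e^{-V}\|_\nu$.
\end{corollary}
\begin{proof}
Young's inequality for a probability measure $\mu$ reads
\begin{equation}
\int Fu^2d\mu\le\Ent_\mu(u^2)+\Big(\int u^2d\mu\Big)\log\int e^Fd\mu. \label{Young}
\end{equation}
Combine it with \eqref{H1}. The choices $F=\ka V$ and $F=-\nu V$ give \eqref{H2} with $A=\log\|e^V\|_\ka$ and $B=\log\|e^{-V}\|_\nu$. If $\ka$ or $\nu$ is infinite the corresponding bound is trivial. Taking for $F$ a small multiple of $|V|$ shows that $\int|V|u^2dm<\infty$ on $\D$.
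\end{proof}

In the setting of \cite{G24} the operator $\n^*\n+V$ is essentially self-adjoint. Our $H$ is a self-adjoint extension of it and is therefore the operator studied there.

\begin{remark}{\rm (Overview). In Section \ref{secrev} we bound the geometric mean of $e^{-tH}u$ from below, for $u\ge0$. This shows that two non-negative unit vectors of small energy overlap by an amount of order at least $M^{-\beta}$ after time $\beta$. Applied to the positive and negative parts of one function, this gives \eqref{gap}. Rothaus' theorem would now give \eqref{main} with an additional factor of order $\log M$. We avoid this factor in Section \ref{sectight} by using the overlap bound at all levels of $u/\psi$.
}\end{remark}

\subsection{Precision of the constants}

\begin{theorem}\label{thmsharp} Fix $c,a,b$. For $M>1$ let $C(M)$ be the supremum of $c_1$ over all $X,m,\E,V$ that satisfy \eqref{H1} and \eqref{H2} with $e^{A+B}\le M$. Then
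\begin{align}
&a.\ \ \log C(M)=\beta\log M+O(\sqrt{\log M})\quad\text{as }M\to\infty, \label{large}\\
&b.\ \ \lim_{M\downarrow1}C(M)=c_0. \label{small}
\end{align}
Both statements remain true if $m$ is required to be Gauss measure of variance $c$ on $\R$, with its gradient form, and $V$ to be bounded with $\|e^V\|_\ka\|e^{-V}\|_\nu\le M$, where $\ka,\nu$ are determined by \eqref{I3}. In either class, item a.\ also holds for the supremum of $1/\gamma$.
\end{theorem}

\begin{theorem}\label{thmbdd} $($Bounded potentials$)$. There is an absolute constant $K$ such that, if \eqref{H1} holds and $V$ is bounded, then
\begin{equation}
c_1\le c\,\min\big\{e^{Kc\Osc(V)},\ 7.2\,e^{2z_0c\Osc(V)}\big\}, \label{bdd}
\end{equation}
where $\Osc(V)=\sup V-\inf V$. The number $2z_0=2.3993\dots$ cannot be decreased, whatever constant replaces $7.2$.
\end{theorem}

\begin{remark}{\rm Theorem \ref{thmsharp} suggests that the factor $3\beta$ in \eqref{main} might be replaceable by $c_0$. We have not proved this. Our result is $c_1\le7.2\,c_0M^\beta$.
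}\end{remark}

\subsection{Dependence on the form domain}

We call a semibounded operator intrinsically hypercontractive if the bottom of its spectrum is an eigenvalue with an a.e.\ positive normalized eigenfunction $\psi$, and \eqref{LSI1} holds on its form domain for some $c_1<\infty$.

\begin{theorem}\label{thmdom} Let $(X,dx)$ be a $\sigma$-finite standard Borel space. Let $H_0,H_1$ be semibounded self-adjoint operators in $L^2(dx)$ that generate positivity preserving semigroups. Suppose that their closed forms $h_0,h_1$ have the same domain $Q$ and that $h_1(u)-h_0(u)=\int Vu^2dx$ on $Q$, the integral converging absolutely. Then $H_1$ is intrinsically hypercontractive if and only if $H_0$ is.
\end{theorem}

The proof and examples are in Section \ref{secdom}. In Section \ref{secborder} we show that \eqref{I2} cannot be weakened by merely asking for less integrability.

\section{Reverse hyperboundedness of $e^{-tH}$}\label{secrev}

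The hypotheses of Theorem \ref{thmM} are in force from here to the end of Section \ref{secsmall}.

\subsection{Preliminaries}

Let $m_t$ be the symmetric probability measure on $X\times X$ defined by the Markov semigroup of $\E$ at time $t$. Then
\[
\E(u,v)=\lim_{t\downarrow0}\frac1{2t}\int(u(x)-u(x'))(v(x)-v(x'))\,dm_t ,
\]
and $\D$ consists of those $u\in L^2(m)$ for which the limit is finite when $v=u$. See \cite[Chapter I]{BH91}. It follows that Lipschitz functions operate on $\D$ and that $\E(u_+,u_-)\le0$. Further, if $\varphi$ and $\chi$ are Lipschitz on an interval containing the range of $u\in\D$, then
\begin{equation}
\E(\chi(u))\le\E(u,\varphi(u))\quad\text{whenever } (\chi')^2\le\varphi'\ \text{a.e.} \label{SV}
\end{equation}
This is the Stroock--Varopoulos inequality. It holds because the Schwarz inequality gives $(\chi(\xi)-\chi(\xi'))^2\le(\xi-\xi')(\varphi(\xi)-\varphi(\xi'))$. We will also use the fact that an LSI with constant $c$ implies the Poincar\'e inequality $\Var_m(u)\le c\,\E(u)$, \cite[Proposition 5.1.3]{BGL}.

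By \eqref{H2} the form norms of $h$ and $\E$ are equivalent. So $h$ is closed. Put
\[
q(u)=h(u)-\la_0\|u\|^2,\qquad S_t=e^{-t(H-\la_0)},\qquad \w=A+B=\log M .
\]
Since $h\ge-B$ and $h(1)\le A$, we have $-B\le\la_0\le A$. In particular $\w\ge0$. Note also that $V\in L^1(m)$. From $\E(u_+,u_-)\le0$ we get
\begin{equation}
q(|u|)\le q(u_+)+q(u_-)\le q(u). \label{pm}
\end{equation}
Hence $S_t$ preserves positivity, by the Beurling--Deny criterion. Finally, \eqref{H1} and \eqref{H2} give
\begin{equation}
\Ent_m(u^2)\le\frac{2c}{a^2}\big(q(u)+(\la_0+B)\|u\|^2\big). \label{entq}
\end{equation}

\begin{notation}\label{noty}{\rm For $y>b$ let
\[
r=\frac2{y+1},\qquad s=\frac2{y-1},\qquad\sigma=\frac{cy}{a^2},\qquad\tau=\frac c{2b}\log\frac{y+b}{y-b}.
\]
Thus $0<r<1$ and $y=b\coth(b\tau/c)$. With $z$ as in \eqref{I4},
\begin{equation}
\sigma=\tau=\beta/2\quad\text{when}\quad y=b\coth z. \label{balance}
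\end{equation}
}\end{notation}

\subsection{A lower bound on the geometric mean}

\begin{theorem}\label{thmrev} Let $y>b$. If $u,v\in L^2(m)$ are non-negative and non-zero, then
\begin{align}
\int_X\log(S_\tau u)\,dm&\ge\log\|u\|_r-\tau(A-\la_0), \label{geom}\\
(u,S_{2\tau}v)&\ge e^{-2\tau(A-\la_0)}\|u\|_r\|v\|_r. \label{two}
\end{align}
\end{theorem}
\begin{proof}
For $0\le t<\tau$ put $y(t)=b\coth(b(\tau-t)/c)$ and $p=p(t)=2/(y(t)+1)$. Then $p$ decreases from $r$ to $0$. Since $cy'(t)=y(t)^2-b^2$, we have
\begin{equation}
\frac{p'}{p^2}=-\frac{y(t)^2-b^2}{2c},\qquad\frac{4(1-p)}{p^2}=y(t)^2-1. \label{ode}
\end{equation}
Let $u_t=S_tu$. For $0<\ep<1$ put $g=u_t+\ep$, $w=g^{p/2}$ and $Z=\int g^pdm$. Both $w$ and $g^{p-1}$ are Lipschitz functions of $u_t$, and so lie in $\D$ for $t>0$. The curve $u_t$ is continuous in $L^2$ for $t\ge0$ and is $C^1$ for $t>0$. For $p$ in a compact subset of $(0,1)$ and $\xi\ge0$, the first and second partial derivatives of $(p,\xi)\mapsto(\xi+\ep)^p$ are $O(1+\xi)$, and those that involve $\partial/\partial\xi$ are bounded. We may therefore differentiate under the integral to find
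\begin{equation}
\frac d{dt}\log\|g\|_p=\frac1Z\Big\{\frac{p'}{p^2}\Ent_m(w^2)-q(u_t,g^{p-1})\Big\},\qquad0<t<\tau. \label{deriv}
\end{equation}
Since $u_t=g-\ep$,
\[
q(u_t,g^{p-1})=\E(g,g^{p-1})+\int(V-\la_0)w^2dm-\ep\int(V-\la_0)g^{p-1}dm .
\]
By \eqref{SV} and \eqref{ode} the first term is at most $-(y(t)^2-1)\E(w)$. By \eqref{H2} the second is at most $(b^2-1)\E(w)+(A-\la_0)Z$. The third is at most $\ep^p\|V-\la_0\|_1$. So \eqref{deriv} is at least
\[
\frac{y(t)^2-b^2}Z\Big\{\E(w)-\frac1{2c}\Ent_m(w^2)\Big\}-(A-\la_0)-\frac{\ep^p}Z\|V-\la_0\|_1 .
\]
The expression in braces is non-negative by \eqref{H1}.

On an interval $[0,t_1]$ with $t_1<\tau$ we have $p\ge p(t_1)>0$. Moreover $Z\ge\int u_t^{p(t)}dm$, which is continuous in $t$, and is positive because $S_t$ is injective. So the last term tends to zero uniformly on $[0,t_1]$ as $\ep\downarrow0$. Integrating and letting $\ep\downarrow0$, we obtain
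\[
\log\|u_t\|_{p(t)}\ge\log\|u\|_r-t(A-\la_0),\qquad0\le t<\tau .
\]
Fix $\rho\in(0,1)$. For $t$ near $\tau$ we have $\|u_t\|_\rho\ge\|u_t\|_{p(t)}$. Hence $\log\|u_\tau\|_\rho\ge\log\|u\|_r-\tau(A-\la_0)$. As $\rho\downarrow0$ the left side decreases to $\int\log u_\tau\,dm$. This proves \eqref{geom}.

By Jensen's inequality,
\[
(u,S_{2\tau}v)=\int(S_\tau u)(S_\tau v)\,dm\ge\exp\int\big(\log S_\tau u+\log S_\tau v\big)dm ,
\]
and \eqref{two} follows.
\end{proof}

\begin{lemma} Let $y>b$. If $0\le u\in\D$ and $\|u\|=1$, then
\begin{equation}
\log\|u\|_r\ge-\sigma\big(q(u)+\la_0+B\big). \label{lowr}
\end{equation}
\end{lemma}
\begin{proof}
We argue as in \cite[Section 3.5]{G24}. Jensen's inequality for the measure $u^2m$ gives $\log\int u^rdm\ge(r-2)\int u^2\log u\,dm$. That is, $\log\|u\|_r\ge-(y/2)\Ent_m(u^2)$. Now use \eqref{entq}.
\end{proof}

\subsection{The ground state}

Existence of ground states was derived from hypercontractivity in \cite{G72}. The weak limit argument below is like that of Cipriani, \cite{Cip25}.

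\medskip
\begin{proof}[Proof of Theorem \ref{thmM}, item a]
By \eqref{pm} there are unit vectors $u_n\ge0$ with $q(u_n)\to0$. They are bounded in the form norm, so a subsequence converges weakly in $\D$ to some $\psi\ge0$. By \eqref{lowr} the numbers $(u_n,1)\ge\|u_n\|_r$ stay away from zero. Thus $\psi\ne0$. The form $q$ is non-negative and continuous on $\D$, hence weakly lower semicontinuous. So $q(\psi)=0$, which means that $H\psi=\la_0\psi$.

A non-negative eigenfunction for $\la_0$ is fixed by $S_\tau$, and is therefore positive a.e.\ by \eqref{geom}. If $\phi$ is any eigenfunction for $\la_0$, then $q(\phi_\pm)=0$ by \eqref{pm}. Since $\phi_+$ and $\phi_-$ cannot both be positive a.e., one of them is zero. So every eigenfunction has a strict sign a.e., and no two are orthogonal. The eigenvalue is therefore simple. From now on $\|\psi\|=1$.
\end{proof}

\section{A defective LSI for the ground state measure}\label{secdlsi}

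The next theorem extends bounds of \cite[Sections 5.2 and 6.2]{G24} to form bounded potentials.

\begin{theorem} For every $y>b$,
\begin{equation}
\log\|\psi^{-1}\|_s\le2\tau(A-\la_0)+\sigma(\la_0+B). \label{inv}
\end{equation}
For every $u\in\D$,
\begin{equation}
\Ent_{m_\psi}\big((u/\psi)^2\big)\le\beta\,q(u)+2\beta\w\|u\|^2. \label{dlsi}
\end{equation}
\end{theorem}
\begin{proof}
Denote the right side of \eqref{inv} by $L$. Take $v=\psi$ in \eqref{two} and apply \eqref{lowr} to $\psi$. We find $\|u\|_r\le e^L(u,\psi)$ for all $u\ge0$ in $L^2(m)$. Choose $u=(\psi+\ep)^{-1-s}$ and put $J=\int(\psi+\ep)^{-s}dm$. Since $r(1+s)=s$, this gives $J^{1/r}\le e^LJ$, that is, $J^{1/s}\le e^L$. Let $\ep\downarrow0$ to obtain \eqref{inv}.

Now let $\|u\|=1$. By \eqref{Young} with $F=\log\psi^{-s}$,
\[
\Ent_{m_\psi}\big((u/\psi)^2\big)=\Ent_m(u^2)+\int u^2\log\psi^{-2}dm\le\Big(1+\frac2s\Big)\Ent_m(u^2)+2L .
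\]
Since $1+2/s=y$, \eqref{entq} bounds this by $2\sigma q(u)+4\sigma(\la_0+B)+4\tau(A-\la_0)$. The choice \eqref{balance} gives \eqref{dlsi}.
\end{proof}

\section{Spectral gap and removal of the defect}

\subsection{The overlap of positive and negative parts}

\begin{lemma} If $v\in\D$ and $0<\|v_+\|\le\|v_-\|$, then
\begin{equation}
4\|v_+\|\,\|v_-\|\le M^\beta\exp\Big(\frac{\beta q(v)}{2\|v_+\|^2}\Big)\,(v,(1-S_\beta)v). \label{overlap}
\end{equation}
\end{lemma}
\begin{proof}
Choose $y$ as in \eqref{balance}. When \eqref{two} and \eqref{lowr} are combined, $\la_0$ cancels and we get
\[
(v_+,S_\beta v_-)\ge M^{-\beta}\|v_+\|\,\|v_-\|\exp\Big(-\frac\beta2\Big\{\frac{q(v_+)}{\|v_+\|^2}+\frac{q(v_-)}{\|v_-\|^2}\Big\}\Big).
\]
The expression in braces is at most $q(v)/\|v_+\|^2$, by \eqref{pm}. On the other hand $S_\beta$ is a contraction, so that
\[
4(v_+,S_\beta v_-)=(|v|,S_\beta|v|)-(v,S_\beta v)\le(v,(1-S_\beta)v).
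\]
The two inequalities give \eqref{overlap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}, item b]
Let $u\in\D$ be a unit vector orthogonal to $\psi$. By continuity there is a real $k$ for which $v=u-k\psi$ satisfies $\|v_+\|=\|v_-\|$. Then $q(v)=q(u)$ and $\|v\|\ge1$. Put $x=\beta q(v)/\|v\|^2$. The spectral theorem and Jensen's inequality give $(v,S_\beta v)\ge e^{-x}\|v\|^2$. So \eqref{overlap} yields $2\le M^\beta(e^x-1)$. Therefore $\beta q(u)\ge x\ge\log(1+2M^{-\beta})$.
\end{proof}

\subsection{Proof of the main theorem}\label{sectight}

Let $\Theta(\xi)=\xi^2\log\xi^2-\xi^2+1$ for $\xi\in\R$. Then $\Theta\ge0$ and, for a probability measure $\mu$,
\begin{equation}
\Ent_\mu(f^2)=\int\Theta(f)\,d\mu-\Theta(\|f\|_{L^2(\mu)}). \label{Theta}
\end{equation}
We express the entropy through truncations. This is in the spirit of the level set method of Maz'ya, as used for entropy by Barthe and Roberto, \cite{BR03}.

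\begin{lemma}\label{lemlevel} If $f\ge0$ and $k_0>0$, then
\[
\Ent_\mu(f^2)\le2\int(f-k_0)^2d\mu+2\int_{k_0}^\infty\Big(\int(f-k)_+^2d\mu\Big)\frac{dk}k .
\]
\end{lemma}
\begin{proof}
By \eqref{Theta} and homogeneity, $\Ent_\mu(f^2)\le\int\Theta_0(f)d\mu$, where $\Theta_0(\xi)=k_0^2\Theta(\xi/k_0)$. We have $\Theta_0(k_0)=\Theta_0'(k_0)=0$, $\Theta_0''(k_0)=4$ and $\Theta_0'''(\xi)=4/\xi$. Taylor's formula gives
\[
\Theta_0(\xi)=2(\xi-k_0)^2+2\int_{k_0}^\xi(\xi-k)^2\frac{dk}k,\qquad\xi\ge0 .
\]
The last term is negative for $\xi<k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}, item c]
By \eqref{pm} we may assume that $u\ge0$. We may also assume that $u$ is not a multiple of $\psi$. Put
\[
f=u/\psi,\qquad E=\tfrac12\beta q(u)>0,\qquad\Lambda=\tfrac12eM^\beta E\ \ge E,
\]
and, for $k\ge0$,
\[
P(k)=\|(u-k\psi)_+\|,\qquad N(k)=\|(u-k\psi)_-\| .
\]
These are the norms of $(f-k)_\pm$ in $L^2(m_\psi)$. Both are continuous. $P$ decreases to zero. $N$ is convex and unbounded, with $N(0)=0$ and $N(k)\le k$. Choose $k_0>0$ with $P(k_0)=N(k_0)$. By convexity,
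\begin{equation}
N(k)\ge(k/k_0)N(k_0)\ge(k/k_0)P(k),\qquad k\ge k_0. \label{NP}
\end{equation}
Let $k_1$ be the least $k\ge k_0$ such that $P(k)^2\le E$. By Lemma \ref{lemlevel},
\begin{equation}
\Ent_{m_\psi}(f^2)\le4P(k_0)^2+2\int_{k_0}^{k_1}P(k)^2\frac{dk}k+2\int_{k_1}^\infty P(k)^2\frac{dk}k. \label{three}
\end{equation}

Suppose that $k_0\le k<k_1$, and apply \eqref{overlap} to $v=u-k\psi$. Since $q(v)=q(u)$ and $P(k)^2>E$, the exponential factor is at most $e$. Also $(v,(1-S_\beta)v)\le\beta q(v)=2E$. Hence $P(k)N(k)\le\Lambda$, and \eqref{NP} gives
\[
P(k)^2\le\Lambda k_0/k,\qquad k_0\le k<k_1 .
\]
If $k_1=k_0$ we still have $P(k_0)^2\le E\le\Lambda$. So the first two terms on the right of \eqref{three} add up to at most $6\Lambda=3eM^\beta E$.

For the third term let $g=(f-k_1)_+$. Then $q(g\psi)\le q(u)$ by \eqref{pm}. The norm of $g$ in $L^2(m_\psi)$ is $P(k_1)$, which is at most $\sqrt E$ and also at most $N(k_0)\le k_1$. In particular $\int(1+g/k_1)^2dm_\psi\le4$. Pointwise,
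\[
2\int_{k_1}^\infty(f-k)_+^2\frac{dk}k\le g^2\log\big((1+g/k_1)^2\big).
\]
By \eqref{Young} and \eqref{dlsi} the third term is therefore at most
\[
\Ent_{m_\psi}(g^2)+E\log4\le(2+2\beta\w+\log4)E\le(2+\log4)M^\beta E .
\]
Since $3e+2+\log4<12$, we conclude that $\Ent_{m_\psi}(f^2)\le12M^\beta E=6\beta M^\beta q(u)$. This is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}, item d]
We may assume that $\int|\n f|^2dm_\psi<\infty$. The functions $f\cdot(\psi\wedge n)$ lie in the algebra $\D\cap L^\infty$ and converge to $f\psi$ in the form norm, by dominated convergence. So $f\psi\in\D$, and likewise $f^2\psi\in\D$. The identity $|\n(f\psi)|^2=\psi^2|\n f|^2+\n\psi\cdot\n(f^2\psi)$ gives
\begin{equation}
q(f\psi)=\int|\n f|^2dm_\psi+q(\psi,f^2\psi)=\int|\n f|^2dm_\psi. \label{gst}
\end{equation}
Now take $u=f\psi$ in \eqref{LSI1}.
\end{proof}

\section{Small perturbations}\label{secsmall}

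\subsection{Comparison of the two entropies}

When $M$ is close to $1$ we compare $\Ent_{m_\psi}$ with $\Ent_m$ directly. Let $\delta=\|\psi-1\|$ and $\bar\psi=\int\psi\,dm\le1$. Then
\begin{equation}
\delta^2=2(1-\bar\psi)\le2\Var_m(\psi)\le2c\,\E(\psi)\le2c\w/a^2. \label{delta}
\end{equation}

\begin{lemma}\label{lemcomp} There is an absolute constant $K_0$ with the following property. Let
\[
Y=2\log_+(1/\psi)+K_0\min(1,|\log\psi|).
\]
If $\delta\le1/2$, then for every $\theta>0$,
\begin{equation}
c_1\le\frac{c(1+\theta)}{a^2}\Big(1+\frac\w\gamma\Big)+\frac1{2\gamma}\Big(\theta\log\int e^{Y/\theta}dm+4\delta\Big). \label{comp}
\end{equation}
\end{lemma}
\begin{proof}
Let $\Xi(x)=\Theta(1+x)/x^2$. This function is $C^1$ on $\R$, because $\Theta$ is $C^1$ on $\R$ and is analytic near $1$, where it has a double zero. As $|x|\to\infty$ we have $\Xi(x)=\log x^2-1+o(1)$ and $x\Xi'(x)\to2$. So $\Xi_0(x)=\Xi(x)-\log(1+x^2)$ and $x\Xi_0'(x)$ are both bounded. Hence there is a $K_0$ such that $|\Xi_0(x/t)-\Xi_0(x)|\le K_0\min(1,|\log t|)$ for all real $x$ and $t>0$. It follows that
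\begin{equation}
\Xi(x/\psi)\le\Xi(x)+Y\quad\text{for all }x\in\R. \label{Xi}
\end{equation}

It suffices to test \eqref{LSI1} on functions $u\ge0$ with $(u,\psi)=1$. Let $g=u-\psi$. Then $g\perp\psi$, $q(g)=q(u)$ and $\|g\|^2\le q(u)/\gamma$. By \eqref{Theta},
\begin{align*}
\Ent_{m_\psi}\big((u/\psi)^2\big)&=\int g^2\,\Xi(g/\psi)\,dm-\Theta(\|\psi+g\|),\\
\Ent_m\big((1+g)^2\big)&=\int g^2\,\Xi(g)\,dm-\Theta(\|1+g\|).
\end{align*}
Put $n_1=\|1+g\|^2$ and $n_2=\|\psi+g\|^2=1+\|g\|^2$. Then $|n_1-n_2|=2|(g,1-\psi)|\le2\delta\|g\|$. In particular $1-\|g\|+\|g\|^2\le n_1\le(1+\|g\|)^2$, so that $|\log n_1|\le2\|g\|$. The function $\Theta(\sqrt n)$ is convex in $n$, with derivative $\log n$. Therefore
\[
\Theta(\sqrt{n_1})-\Theta(\sqrt{n_2})\le(n_1-n_2)\log n_1\le4\delta\|g\|^2 .
\]
Using \eqref{Xi}, then \eqref{Young} with $F=Y/\theta$, and \eqref{H1}, we find
\begin{align*}
\Ent_{m_\psi}\big((u/\psi)^2\big)&\le\Ent_m\big((1+g)^2\big)+\int g^2Ydm+4\delta\|g\|^2\\
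&\le2c(1+\theta)\E(g)+\Big(\theta\log\int e^{Y/\theta}dm+4\delta\Big)\|g\|^2 .
\end{align*}
Since $a^2\E(g)\le q(u)+\w\|g\|^2$, this proves \eqref{comp}.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{small}]
Fix $c,a,b$ and let $\w\downarrow0$. All limits below are uniform in the remaining data. By \eqref{gap}, $\gamma$ stays away from zero. By \eqref{delta}, $\delta\to0$, and so $Y\to0$ in probability.

Let $\theta>b-1$ and choose $y\in(b,1+\theta)$. Then $s\theta/2>1$. Since $e^{Y/\theta}\le e^{K_0/\theta}\max(1,\psi^{-2/\theta})$, \eqref{inv} shows that $e^{Y/\theta}$ remains bounded in $L^{s\theta/2}(m)$. Hence $\int e^{Y/\theta}dm\to1$. Now \eqref{comp} gives $\limsup_{M\downarrow1}C(M)\le c(1+\theta)/a^2$. Let $\theta\downarrow b-1$.
\end{proof}

\subsection{$V$ bounded}

\begin{proof}[Proof of \eqref{bdd}]
Replacing $\E$ and $V$ by $c\E$ and $cV$, we may assume that $c=1$. Take $a=b=1$, $A=\sup V$ and $B=-\inf V$. Then $\w=\Osc(V)$, $\beta=2z_0$ and $|V-\la_0|\le\w$. The second bound in \eqref{bdd} follows from \eqref{main}, and it implies the first for $\w\ge1/10$ if $K\ge23$. So it suffices to show that $c_1\le1+O(\w)$ for $0<\w\le1/10$, with an absolute implied constant.

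First,
\[
\Var_m(\psi)\le\E(\psi)=\int(\la_0-V)\psi(\psi-\bar\psi)dm\le\w\sqrt{\Var_m(\psi)} .
\]
So $\delta\le\sqrt2\,\w$, by \eqref{delta}.

Next let $p=\pm1/(4\w)$. We claim that $\int\psi^pdm\le25$. For $n\ge1$ define Lipschitz functions of $\psi$ by
\begin{align*}
w&=\psi(\psi\wedge n)^{p/2-1}, & v&=\psi(\psi\wedge n)^{p-2} &&\text{if }p>0,\\
w&=(\psi\vee n^{-1})^{p/2}, & v&=-(\psi\vee n^{-1})^{p-1} &&\text{if }p<0 .
\end{align*}
In both cases $\psi|v|\le w^2$, and $w\uparrow\psi^{p/2}$ as $n\uparrow\infty$. By \eqref{SV}, the eigenvalue equation and the inequality $|p|>2$,
\[
\E(w)\le\frac{p^2}{4|p-1|}\E(\psi,v)=\frac{p^2}{4|p-1|}\int(\la_0-V)\psi v\,dm\le\frac{|p|\w}2\|w\|^2=\frac18\|w\|^2 .
\]
The Poincar\'e inequality now gives $\int w\,dm\ge\sqrt{7/8}\,\|w\|$. The set $\{|\psi-1|>3\w\}$ has measure at most $1/4$. Off this set $w\le(1-3\w)^{-1/(8\w)}\le2$. So $\int w\,dm\le2+\|w\|/2$. It follows that $\|w\|\le5$, which proves the claim.

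Take $\theta=4(2+K_0)\w$ in Lemma \ref{lemcomp}. Since $Y\le(2+K_0)|\log\psi|$, the claim gives $\int e^{Y/\theta}dm\le50$. By \eqref{gap}, $1/\gamma$ is bounded by an absolute constant. Thus \eqref{comp} gives $c_1\le1+O(\w)$.
\end{proof}

The last assertion of Theorem \ref{thmbdd} is the case $\ka=\nu=\infty$ of Theorem \ref{thmsharp}, whose proof is completed in Section \ref{secgauss}.

\section{Examples and Applications}

\subsection{Operators with the same form domain}\label{secdom}

\begin{proof}[Proof of Theorem \ref{thmdom}]
By symmetry we need prove only one implication. Suppose that $H_0$ is intrinsically hypercontractive, with lowest eigenvalue $e_0$ and ground state $\psi_0$. Let
\[
m=\psi_0^2dx,\qquad\D=\psi_0^{-1}Q,\qquad\E(f)=h_0(f\psi_0)-e_0\|f\|^2 .
\]
The semigroup of $\E$ preserves positivity and fixes $1$. So $\E$ is a Dirichlet form with $\E(1)=0$, and it satisfies \eqref{H1} by assumption. The form $h(f)=h_1(f\psi_0)-e_0\|f\|^2=\E(f)+\int Vf^2dm$ is closed and semibounded on $\D$. By the closed graph theorem the form norms of $h$ and $\E$ are equivalent. This is \eqref{H2} for some $a,b,A,B$. Theorem \ref{thmM} now shows that $\psi\psi_0$ is a positive ground state of $H_1$, and \eqref{LSI1} is the required inequality.
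\end{proof}

\begin{example}{\rm (Comparable potentials). Let $V_0,V_1\ge1$ be locally integrable on $\R^n$, with $V_1/V_0$ bounded and bounded away from zero. The form sums $-\Delta+V_0$ and $-\Delta+V_1$ have the same form domain. So if one is intrinsically hypercontractive then so is the other.
}\end{example}

\begin{example}{\rm (Singular potentials). Let $n\ge3$. Let $V=t|x|^{-1}$ with $t\in\R$, or $V=t|x|^{-2}$ with $t>-(n-2)^2/4$. By Hardy's inequality the form of $-\Delta+|x|^2+V$ is closed and semibounded on the form domain of $-\Delta+|x|^2$. The latter operator is intrinsically hypercontractive, \cite{G75}. Hence so is the former. If $t\ne0$ then \eqref{I2} fails for all $\ka$ and $\nu$.
}\end{example}

\subsection{Gaussian lower bounds}\label{secgauss}

After a dilation we may take $c=1$. Let $m$ be standard Gauss measure on $\R$, which satisfies \eqref{I1} with $c=1$, \cite{G75}. Multiplication by $\sqrt{dm/dx}$ takes $H$ to
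\[
-d^2/dx^2+W\ \text{ in }L^2(dx),\qquad W=x^2/4-1/2+V .
\]
In all of our examples $W$ is locally bounded and tends to $+\infty$ as $|x|\to\infty$. So the spectrum is discrete and there is a positive normalized ground state $\phi\in C^1$. It satisfies $\phi''=(W-\la_0)\phi$, and $dm_\psi=\phi^2dx$.

\begin{lemma}\label{lem1d}
a. Suppose that $\phi$ is monotone on an interval of length one and that $W-\la_0\ge p^2$ a.e.\ on it, for a constant $p\ge0$. Then $\log\phi$ changes by at least $p-\log2$ across the interval.

b. If $W\ge\la_0$ on $[x_0,\infty)$, then $\phi$ is non-increasing there, and $\phi\le1$ on $[x_0+1,\infty)$.

c. Let $I=[R,R+1]$. There is a unit vector $u$ in the form domain with
\[
0\le q(u)\le\pi^2+\sup\nolimits_IW-\la_0\quad\text{and}\quad\Ent_{m_\psi}\big((u/\psi)^2\big)\ge-\log m_\psi(I).
\]
\end{lemma}
\begin{proof}
For a., suppose that $\phi$ increases on $[x_0,x_0+1]$. Since $\phi'(x_0)\ge0$ and $\phi''\ge p^2\phi$, comparison gives $\phi(x_0+1)\ge\phi(x_0)\cosh p$. The decreasing case is symmetric. In b., $\phi$ is positive, convex and square integrable on $[x_0,\infty)$, hence non-increasing, and $\phi(x_0+1)^2\le\int_{x_0}^{x_0+1}\phi^2dx\le1$. In c., take the vector corresponding to $\sqrt2\sin(\pi(x-R))1_I$. It is supported in $I$, so the entropy bound is Jensen's inequality.
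\end{proof}

\subsubsection{A double well}

The upper bound in \eqref{large} follows from \eqref{main}. Since $c_1\ge1/\gamma$, it remains to exhibit potentials with a small gap. We use tunneling in a symmetric double well, cf.\ \cite{Sim84}. The barrier is as high, and the wells are as deep, as \eqref{I2} permits.

\medskip
\begin{proof}[Proof of the lower bound in \eqref{large}]
With $z$ as in \eqref{I4}, let $\xi=1/\sinh z$. For a large integer $R$ put $A_R=(a^2+b^2\xi^2)R^2/4$ and
\[
V(x)=\begin{cases}(b^2-1)x^2/4+A_R,&|x|<R,\\-(1-a^2)x^2/4,&R\le|x|\le R+1,\\0,&|x|>R+1.\end{cases}
\]
If $\ka<\infty$ then $\ka(b^2-1)/4=1/2$, and so $\int e^{\ka V}dm\le1+Re^{\ka A_R}$. If $\nu<\infty$ then $\nu(1-a^2)/4=1/2$, and so $\int e^{-\nu V}dm\le2$. If $\ka=\infty$ then $V\le A_R$, and if $\nu=\infty$ then $V\ge0$. In all cases
\begin{equation}
\log\big(\|e^V\|_\ka\|e^{-V}\|_\nu\big)\le A_R+K_1\log R, \label{MR}
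\end{equation}
with $K_1$ independent of $R$.

Lemma \ref{lem1d}c gives $\la_0\le a^2R^2/4+O(R)$. Hence $W-\la_0\ge b^2(x^2+\xi^2R^2)/4-O(R)$ for $|x|<R$, and therefore
\[
\sqrt{W-\la_0}\ge\tfrac b2\sqrt{x^2+\xi^2R^2}-O(1),\qquad|x|<R .
\]
The function $\phi$ is even, and is convex on $[-R,R]$. So it increases on $[0,R]$, and $\phi(R-1)\le1$. Apply Lemma \ref{lem1d}a on the intervals $[j,j+1]$, $1\le j\le R-2$, to find
\[
-\log\phi(1)\ge\frac b2\int_0^R\sqrt{x^2+\xi^2R^2}\,dx-O(R)=\frac{bR^2}4(\coth z+\xi^2z)-O(R).
\]
Since $\coth z=za^2/b^2$, the main term equals $zA_R/b=\beta A_R/2$.

Let $f(x)=\max(-1,\min(x,1))$. This function is odd, so $f\psi\perp\psi$. By \eqref{gst},
\[
\gamma\le\frac{\int(f')^2\phi^2dx}{\int f^2\phi^2dx}\le\frac{2\phi(1)^2}{1-2\phi(1)^2}\le e^{-\beta A_R+O(R)} .
\]
Given a large $M$, take the largest $R$ for which the right side of \eqref{MR} is at most $\log M$. Then $R=O(\sqrt{\log M})$ and $A_R=\log M-O(R)$. Thus $\log(1/\gamma)\ge\beta\log M-O(\sqrt{\log M})$.
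\end{proof}

\subsubsection{A distant well}

\begin{proof}[Proof of the lower bound in \eqref{small}]
Fix $\eta\in(0,1)$ and define $a_1,b_1>0$ by $b_1^2-1=\eta(b^2-1)$ and $1-a_1^2=\eta(1-a^2)$. For a large integer $R$ let
\[
V(x)=\begin{cases}(b_1^2-1)x^2/4,&\sqrt R\le x<R,\\-(1-a_1^2)x^2/4,&R\le x\le R+1,\\0,&\text{elsewhere.}\end{cases}
\]
Because $e^{\eta x^2/2}\in L^1(m)$, both $\|e^V\|_\ka$ and $\|e^{-V}\|_\nu$ tend to $1$ as $R\to\infty$. Hence $\la_0\to0$. For large $R$ we then have $W\ge\la_0$ on $[2,\infty)$ and $\sqrt{W-\la_0}\ge b_1x/2-1$ on $[\sqrt R,R)$. Parts a.\ and b.\ of Lemma \ref{lem1d} give
\[
-\log m_\psi([R,R+1])\ge-2\log\phi(R)\ge b_1R^2/2-O(R).
\]
By part c.,
\[
2c_1\ge\frac{b_1R^2/2-O(R)}{a_1^2R^2/4+O(R)} .
\]
Letting $R\to\infty$ we find $C(M)\ge b_1/a_1^2$ for every $M>1$. Let $\eta\uparrow1$ to obtain $C(M)\ge c_0$. The proof of Theorem \ref{thmsharp} is complete.
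\end{proof}

\subsection{The borderline cases}\label{secborder}

The exponent $\beta$ tends to infinity as $\nu\downarrow2c$ or $\ka\downarrow0$. The theorem itself fails at both borders.

\begin{proposition} Let $m$ be standard Gauss measure on $\R$, so that $2c=2$. Each of the following conditions is satisfied by a locally bounded potential for which $H$ has a unique positive ground state, but $m_\psi$ satisfies no logarithmic Sobolev inequality, even with a defect. Here $H$ is the Friedrichs extension from $C_c^\infty(\R)$.

a. $V$ is bounded above and $\|e^{-V}\|_2<\infty$.

b. $V\ge0$ and $\int\Phi(V)dm<\infty$, where $\Phi:[0,\infty)\to[1,\infty)$ is any prescribed function with $\liminf_{t\to\infty}t^{-1}\log\Phi(t)=0$.
\end{proposition}
\begin{proof}
For a., choose $V$ so that $W=\log(1+x^2)$. Then $V$ is bounded above and $\int e^{-2V}dm$ is a multiple of $\int(1+x^2)^{-2}dx$. Since $W\to\infty$, Lemma \ref{lem1d} gives $-\log m_\psi([R,R+1])\ge R$ for large $R$. The unit vector of part c.\ of the lemma therefore has entropy at least $R$, while $q(u)=O(\log R)$.

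For b., choose $t_n$ with $\log\Phi(t_n)\le t_n/n^2$, increasing so fast that the integers $R_n=\lceil\sqrt{t_n/n}\,\rceil$ satisfy $R_{n+1}>2R_n+1$. Let $V=t_n$ on $[R_n,2R_n)$ and $V=0$ elsewhere. Then
\[
\int\Phi(V)\,dm\le\Phi(0)+\sum_n\exp(R_n^2/n-R_n^2/2)<\infty .
\]
Let $I=[2R_n,2R_n+1]$. For large $n$, Lemma \ref{lem1d} gives
\[
-\log m_\psi(I)\ge2R_n(\sqrt{t_n}-\log2)\ge\sqrt n\,R_n^2 .
\]
The unit vector of part c.\ thus has entropy at least $\sqrt n\,R_n^2$, while $q(u)=O(R_n^2)$.
\end{proof}

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
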